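\documentclass[aip,cha,amsmath,amssymb]{revtex4-1}

\def \N{{\mathbf N}}
\def \Z{{\mathbf Z}}
\def \R{{\mathbf R}}
\def \T{{\mathbf T}}
\def \H{{\mathcal H}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Cubic Potentials and the Exact Complexity of Proving Chaoticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every $\Sigma^1_1$--statement, and so every statement of arithmetic, is equivalent to the Li--Yorke chaoticity of the bounded motion of a particle in a cubic potential with rational coefficients. The potential is computed from the statement, in a fixed dimension. Alternatively, one potential serves for all statements, and the statement selects the energy. Neither the class of statements nor the degree of the potential can be improved. For the same systems, positivity of the topological entropy is $\Sigma_2$--complete and the existence of a Smale horseshoe is undecidable.
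\end{abstract}

\maketitle

\section{Introduction}

{\it How much of mathematics can be expressed by saying that a mechanical system is chaotic? And how simple can that system be?}

Da Costa and Doria~\cite{dcd}, and these authors with Amaral~\cite{dcda}, tied Smale horseshoes in certain Hamiltonian systems to Diophantine problems. Calude, Calude and Svozil~\cite{ccs} attached to each $\Pi_1$--statement $\forall m\,{\rm Pred}(m)$ a Hamiltonian for which Zermelo--Fraenkel set theory with Choice (ZFC), assumed arithmetically sound, proves the existence of a horseshoe exactly when it proves the statement. They use the family ${\rm Pred}(m)h+(1-{\rm Pred}(m))k$, with $h$ chaotic and $k$ free. Each member of this family is decidably $h$ or $k$, so the difficulty lies in the description of the system, not in its motion.

Computation can also be placed in the motion itself, as Moore showed~\cite{moore}. Tao~\cite{tao} characterized the compact nonsingular flows that embed in smooth potential wells and obtained a Turing-complete well. There are Turing-complete polynomial vector fields on spheres~\cite{cmp}. Lyapunov stability~\cite{korda} and global asymptotic stability~\cite{sll} of polynomial vector fields were recently shown to be undecidable. The entropy of computable maps has been located in the arithmetical hierarchy~\cite{ghrs} and related to Turing completeness~\cite{bruera}. Foreman~\cite{foreman} associates to each $\Pi_1$--statement a computable diffeomorphism that is isomorphic to its inverse iff the statement is true. The isomorphism relation for ergodic transformations is known to be complete analytic~\cite{frw}.

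We shall show that the answers to the two questions are ``all $\Sigma^1_1$--statements'' and ``a particle in a cubic potential,'' and that both answers are optimal. The system is a finite list of rational numbers. Its chaoticity is provably {\it equivalent} to the statement, with no soundness assumption. To our knowledge, chaoticity has not previously been shown to lie outside the arithmetical hierarchy for any class of polynomial differential equations.

The proof has two parts: (i) a construction of cubic potentials whose bounded orbits are completely prescribed, and (ii) a polynomial differential equation that tests whether a real parameter lies in a given closed set.

\section{$\Sigma^1_1$--statements and notions of chaoticity}

Let Pred denote a computable predicate. Sentences of the forms
\[
\exists n\,{\rm Pred}(n),\qquad
\exists k\,\forall n\,{\rm Pred}(k,n),\qquad
\exists f\in\N^{\N}\,\forall n\,{\rm Pred}\big(\langle f(1),\dots,f(n)\rangle\big)
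\]
are called $\Sigma_1$--, $\Sigma_2$-- and $\Sigma^1_1$--{\em statements}, respectively. Every $\Pi_1$--statement is a $\Sigma_2$--statement. Every sentence of first-order arithmetic, with any number of quantifiers, can be effectively rewritten as a $\Sigma^1_1$--statement. The set of true $\Sigma^1_1$--statements is not arithmetical, nor even hyperarithmetical~\cite{rogers}.

A {\em cubic Hamiltonian} with $N$ degrees of freedom is a function
\[
\H(q,p)=\tfrac12|p|^2+V(q),\qquad q,p\in\R^N,
\]
where $V$ is a polynomial of degree at most three with rational coefficients. The H\'enon--Heiles system is the familiar example. Such systems have escaping orbits, so we study chaos in their bounded motion. An orbit is {\em bounded} if it is defined and bounded on the whole time axis. The {\em trapped set} is the union of the bounded orbits.

A set $S$ is {\em scrambled} for a flow $\phi_t$ if any two distinct points $x,y\in S$ form a {\em Li--Yorke pair}~\cite{ly}:
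\[
\liminf_{t\to\infty}|\phi_t x-\phi_t y|=0<\limsup_{t\to\infty}|\phi_t x-\phi_t y| .
\]
Points satisfying the equality on the left are called {\em proximal}. We say that a flow
\begin{itemize}
\item[(i)] {\em has a Smale horseshoe} if, for some $T>0$, the restriction of $\phi_T$ to some compact set is topologically conjugate to the full two-sided shift on two symbols;
\item[(ii)] {\em has positive entropy} if its topological entropy is positive on some compact invariant set;
\item[(iii)] {\em is Li--Yorke chaotic} if some compact invariant set contains an uncountable scrambled set.
\end{itemize}
Property (i) implies (ii), and (ii) implies (iii)~\cite{bgkm}. All three are invariant under topological conjugacy. On a compact invariant set, the flow and its time-one map have the same Li--Yorke pairs.

We write $\T=\R/2\pi\Z$. A function on $\T^{l'}\times\R^l$ is called {\em polynomial} if it is a polynomial with rational coefficients in the real coordinates and in the sines and cosines of the angles. A vector field is polynomial if its components are.

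\section{Main results}

\begin{thm}\label{main}
There are an integer $N$ and algorithms which construct, from a statement $\sigma$, a cubic Hamiltonian $\H_\sigma$ with $N$ degrees of freedom, as follows.
\begin{itemize}
\item[{\rm (a)}] For a $\Sigma^1_1$--statement $\sigma$, the system $\H_\sigma$ is Li--Yorke chaotic iff $\sigma$ is true.
\item[{\rm (b)}] For a $\Sigma_2$--statement $\sigma$, the system $\H_\sigma$ has positive entropy if $\sigma$ is true. Otherwise all its bounded orbits are periodic.
\item[{\rm (c)}] For a $\Sigma_1$--statement $\sigma$, the system $\H_\sigma$ has a Smale horseshoe if $\sigma$ is true. Otherwise all its bounded orbits are periodic.
\end{itemize}
For each $\sigma$ these assertions are theorems of {\rm ZFC}. In particular, {\rm ZFC} proves that $\H_\sigma$ is chaotic, in the respective sense, iff {\rm ZFC} proves $\sigma$.
\end{thm}

The next five subsections contain the proof. Auxiliary letters are reused from one subsection to the next.

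\subsection{Cubic potentials with a prescribed trapped set}

Tao~\cite{tao} observed that the product of a compact smooth flow with a rotation embeds in a smooth potential well: one chooses a suitable Riemannian metric and applies Nash's embedding theorem~\cite{nash}. We follow this plan, but need two further things. The potential must be cubic, and it must have {\it no other bounded orbits}.

Let $P$ be a polynomial vector field and $g$ a polynomial function on $M=\T^{l'}\times\R^l$, $l\ge1$, both of degree at most $\delta$. With $x_1,\dots,x_l$ the real coordinates, put
\[
\lambda=\prod_{j=1}^{l}(1+x_j^2)^{-\delta-4}.
\]
Let $\Lambda$ be the union of the bounded orbits of $\lambda P$ contained in $\{g=0\}$, and let $\phi_t$ be the flow of $\lambda P$ on $\Lambda$. As sets, the bounded orbits of $P$ and of $\lambda P$ are the same.

\begin{thm}\label{real}
From $P$, $g$ and $\delta$ one can compute a positive integer $\omega$ and a cubic Hamiltonian $\H$ with the following properties. The number of degrees of freedom depends only on $l',l,\delta$. The trapped set lies in $\{\H=0\}$ and is homeomorphic to $\Lambda\times\T\times\{+,-\}$, with the flow
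\begin{equation}\label{flow}
(x,\vartheta,\pm)\mapsto(\phi_{\pm t}\,x,\ \vartheta\pm\omega t,\ \pm).
\end{equation}
On the trapped set, $1/(1+x_1^2)$ is a rational affine function of the position.
\end{thm}

{\it Step 1: passing to a torus.} Write each real coordinate as the tangent of half an angle, and add the angle $\theta_0=\vartheta$. This identifies $M\times\T$ with the subset $\{h\ne0\}$ of $\T^d$, where $d=l'+l+1$ and $h=\prod_j(1+x_j^2)^{-1}$. For $x=\tan(\theta/2)$ we have
\[
\frac1{1+x^2}=\frac{1+\cos\theta}2,\qquad \frac{x}{1+x^2}=\frac{\sin\theta}2,\qquad \dot\theta=\frac{2\dot x}{1+x^2}.
\]
So $h$, $h^\delta g$ and the components of $X_0=h^\delta P$ are trigonometric polynomials. We rename $h^\delta g$ as $g$ and put
\[
X=h^4X_0=\lambda P,\qquad \hat X=X+\omega\,\partial/\partial\theta_0 .
\]
An orbit in $M$ is bounded iff $w=1/h$ is bounded on it.

Let $Q_r=\{k\in\Z^d:|k|_\infty\le r\}$ and $E_k=\exp(ik\cdot\theta)$. A trigonometric polynomial has {\em order} at most $r$ if its frequencies lie in $Q_r$. The integers $r$ and $\omega$ will be chosen in Step~3. Call a bound {\em absolute} if it is computable from $l',l,\delta$ alone, and so does not involve $r$ or $\omega$.

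Let $\Phi$ be the embedding of $\T^d$ in Euclidean space with components $\cos k\cdot\theta$ and $\sin k\cdot\theta$, where $k$ represents each pair $\pm k$ in $Q_r\setminus\{0\}$ once. Combine the real coordinates $q$ of that space into complex ones, $q_k=\overline{q_{-k}}$, so that $q_k\circ\Phi=E_k$. Put $q_0=1$. Every trigonometric polynomial $f$ of order at most $r$ equals $\tilde f\circ\Phi$ for an affine function $\tilde f(q)$. By the symmetry of $Q_r$,
\[
d\Phi\cdot d\Phi=c\sum_j d\theta_j^2
\]
for a positive integer $c$ depending on $r$ and $d$.

{\it Step 2: the kinetic energy.} Consider the one-form $\beta=c\sum_jX^j\,d\theta_j+(X_0h)\,dh$, where $X^j$ are the components of $X$, and the symmetric tensor
\[
\tau=-\frac1\omega\,(\beta\otimes d\theta_0+d\theta_0\otimes\beta)+\frac{\beta(X)}{\omega^2}\,d\theta_0\otimes d\theta_0 .
\]
Since $\beta$ has no $d\theta_0$ component, $\tau(\hat X,\cdot)=-\beta$. The coefficients of $\tau$ have absolutely bounded order. For symmetric products we have the identities
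\[
d\theta_j=\cos\theta_j\,d\sin\theta_j-\sin\theta_j\,d\cos\theta_j,\qquad
2f\,du\,dv=d(fu)\,dv+d(fv)\,du-df\,d(uv).
\]
They express $\tau$ as a combination, with constant coefficients, of products of differentials of trigonometric polynomials of order at most $r_0$, where $r_0$ is absolute. For $r\ge r_0$ it follows that
\[
\tau=\big((\omega^{-1}B_1+\omega^{-2}B_2)\,d\Phi\big)\cdot d\Phi .
\]
Here $B_1,B_2$ are rational symmetric matrices, independent of $\omega$, which involve only the coordinates with $k\in Q_{r_0}$. Put $B=I+\omega^{-1}B_1+\omega^{-2}B_2$.

We have $\hat Xw=-h^2X_0h$ and $dw=-dh/h^2$, so $(\hat Xw)\,dw=(X_0h)\,dh$. Therefore
\begin{equation}\label{form}
(B\hat X\Phi)\cdot d\Phi+(\hat Xw)\,dw=c\omega\,d\theta_0 .
\end{equation}
Evaluating on $\hat X$ gives $(B\hat X\Phi)\cdot\hat X\Phi+(\hat Xw)^2=c\omega^2$. Take the Lie derivative of (\ref{form}) along $\hat X$ and subtract half the differential of this last identity. The result is
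\begin{equation}\label{geo}
(B\hat X^2\Phi)\cdot d\Phi+(\hat X^2w)\,dw=0 .
\end{equation}
Note also that $\hat X^2w=h^4\mu$, where $\mu=-X_0(h^2X_0h)$.

{\it Step 3: the potential.} Along $\Phi$, define the covector field
\[
\xi=-(B\hat X^2\Phi)\cdot dq+h^2\mu\,d\tilde h=\sum_{m\in\Z^d}\ \sum_{k\in Q_r\setminus\{0\}}c_{mk}\,E_{m-k}\,dq_k ,
\]
where the last expression is its Fourier expansion. The pull-back of $\xi$ to $\T^d$ vanishes on $\{h\neq0\}$ by (\ref{geo}), and hence everywhere. This means that
\begin{equation}\label{mom}
\sum_kc_{mk}\,k=0\qquad\mbox{for every } m .
\end{equation}
Moreover, $c_{mk}=0$ unless $m\in Q_{r_1}$, for an absolute $r_1$. Indeed, the identity part of $B$ contributes $-\frac12\sum_k(\hat X^2E_{-k})\,dq_k$, and $\hat X^2E_{-k}$ is $E_{-k}$ times a trigonometric polynomial of order at most twice that of $X$. All other contributions involve only absolutely bounded frequencies.

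Now fix an absolute $r$ exceeding $r_0$, $r_1$ and the orders of $h$, $g$ and $f=h^3\mu$. Then choose $\omega$ so large that $B$ is positive definite.

Fix $m\in Q_{r_1}$ and write $[k]=E_{m-k}\,dq_k$, so that $[0]=0$. Let $u_j$ be the $j$-th unit vector of $\Z^d$. Whenever $k,k+u_j\in Q_r$, the polynomial
\[
q_{-k-u_j}\,\big(q_{k+u_j}\,q_m-q_k\,q_{m+u_j}\big)
\]
has degree at most three and vanishes on the image of $\Phi$. Its differential there is
\[
[k+u_j]-[k]-\gamma_j,\qquad\mbox{where }\gamma_j=[m+u_j]-[m].
\]
Add these polynomials, with signs, along a lattice path in $Q_r$ from $0$ to $k$. This gives a polynomial with differential $[k]-\sum_jk_j\gamma_j$. Multiply it by $c_{mk}$ and sum over $k$. By (\ref{mom}) the terms containing the $\gamma_j$ cancel. Finally sum over $m$ and take the real part. We obtain a rational polynomial $V_0(q)$ of degree at most three with $V_0=0$ and $dV_0=\xi$ along $\Phi$.

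Treat $w$ as an additional position variable and put
\[
V_1(q,w)=V_0(q)-\tilde f(q)\,\big(w\,\tilde h(q)-1\big).
\]
At the points $(q,w)=(\Phi(\theta),1/h(\theta))$ we have
\begin{equation}\label{force}
V_1=0,\qquad \nabla_qV_1=-B\hat X^2\Phi,\qquad \partial_wV_1=-h^4\mu=-\hat X^2(1/h).
\end{equation}

{\it Step 4: removing all other bounded orbits.} Let $G_1,G_2,\dots$ list the polynomials $w\tilde h-1$ and $\tilde g$, together with the real and imaginary parts of $q_kq_{k'}-q_{k+k'}$ for $k,k',k+k'\in Q_r$. They have degree at most two. Their common zeros are exactly the points $(\Phi(\theta),1/h(\theta))$ with $h(\theta)\ne0$ and $g(\theta)=0$. Introduce variables $y_j$ and $z$, and take
\[
V=V_1+\sum_jy_jG_j+z|y|^2+\tfrac13z^3
\]
with the kinetic energy $\frac12(\dot q\cdot B\dot q+\dot w^2+|\dot y|^2+\dot z^2)$. Two of the equations of motion are
\[
\ddot z=-z^2-|y|^2,\qquad \ddot y_j=-G_j-2zy_j .
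\]
A bounded concave function on $\R$ is constant. So on a bounded orbit $z=0$ and $y=0$, and then every $G_j$ vanishes. Thus $(q,w)=(\Phi(\theta(t)),1/h(\theta(t)))$ for a smooth curve $\theta(t)$ in $\{g=0\}$, and (\ref{force}) gives $\ddot q=\hat X^2\Phi$.

Divide the $k$-th component of this equation by $E_k$ and take real parts. We get $(k\cdot\dot\theta)^2=(k\cdot\hat X)^2$. Using $k=u_i$ and $k=u_i+u_j$, we conclude that $\dot\theta=\pm\hat X$. The sign is constant, because $\hat X$ never vanishes. Since $w$ is bounded, $\theta(t)$ lies in $\Lambda\times\T$.

Conversely, by (\ref{force}), every orbit of $\pm\hat X$ in $\Lambda\times\T$ gives a bounded solution with $y=0$ and $z=0$. The angles $\theta$ and the sign of $\dot\theta_0$ are continuous functions of the phase point, so this correspondence is a homeomorphism. All these solutions have energy $c\omega^2/2$, and we subtract this constant from $V$.

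{\it Step 5: unit masses.} Diagonalize the kinetic energy over the rationals, and write each diagonal coefficient as a sum of four rational squares. This gives a rational linear map $S$ of the configuration space into a space of four times its dimension, such that the kinetic energy of a velocity $v$ is $\frac12|Sv|^2$. Let $L$ be the left inverse of $S$ that vanishes on the orthogonal complement of the range of $S$. With unit masses, the potential
\[
V(LQ)-\tfrac12|Q-SLQ|^2
\]
gives the product of the previous system with inverted oscillators. The only bounded orbit of the latter is the origin. The dimension depends only on $r$ and $d$. Finally, $1/(1+x_1^2)$ is a trigonometric polynomial of order one, and so is affine in the position. This completes the proof of Theorem~\ref{real}.

\medskip

In (\ref{flow}), proximal points have the same $\vartheta$ and the same sign, and $\omega$ is an integer. Hence:
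\begin{itemize}
\item[(R1)] $\H$ is Li--Yorke chaotic iff $\phi_t$ or $\phi_{-t}$ is;
\item[(R2)] $\H$ has positive entropy if $\phi_t$ has;
\item[(R3)] $\H$ has a horseshoe if $\phi_t$ has one with $T\in2\pi\N$;
\item[(R4)] if $\Lambda$ consists of equilibria, then all bounded orbits of $\H$ are periodic.
\end{itemize}

\subsection{A differential equation which tests membership}

Let $W_e$ be the $e$-th computably enumerable subset of $\Z^2$. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{mat}, there is one polynomial $D(e,n_1,\dots,n_\nu)$ with integer coefficients such that
\[
(n_1,n_2)\in W_e\iff\exists n_3,\dots,n_\nu\in\Z:\ D(e,n)=0 .
\]
A set $A\subset\R$ is {\em effectively closed} if its complement is the union of a computably enumerable family of open rational intervals. From such a family we can compute an index $e$ for the set of pairs $(k,j)$, $k\ge1$, such that $[(j-2)/k,(j+2)/k]$ lies in a member of the family. We call $e$ a {\em code} of $A$. If $a\in A$, then $|ka-j|>2$ for all $(k,j)\in W_e$. If $a\notin A$, then $|ka-j|\le1/2$ for some $(k,j)\in W_e$.

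\begin{lem}\label{test}
There are a polynomial map $F$ and a rational vector $z_0$ with the following property. If $e$ is a code of $A$ and $a\in\R$, then the solution of
\begin{equation}\label{ivp}
dz/ds=F(s,e,a,z),\qquad z(0)=z_0,
\end{equation}
exists and is bounded on $[0,\infty)$ when $a\in A$, and blows up at a finite $s>0$ when $a\notin A$.
\end{lem}

The passage from integer to real unknowns and the space-filling curve below are Richardson's devices~\cite{rich}. Undecidability of blow-up for polynomial equations is due to Gra\c{c}a, Buescu and Campagnolo~\cite{gbc}. We give a full proof because we need the real parameter and the boundedness.

Put $J(y)=4D(e,y)^2+(y_1a-y_2)^2$ for $y\in\R^\nu$. If $a\in A$, then $J\ge4$ on $\Z^\nu$. If $a\notin A$, then $J\le1/4$ at some point of $\Z^\nu$. For a large fixed integer $C$, the polynomial $L(y)=C(1+e^2+a^2+|y|^2)^C$ bounds $|\nabla J|$ on the unit cube centered at $y$. Let $n$ be an integer point nearest to $y$. Since $4|y-n|^2\le\sum_j\sin^2\pi y_j$,
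\begin{equation}\label{near}
J(y)\ge J(n)-L|y-n|\ge J(n)-1-\tfrac1{16}L^2\sum_j\sin^2\pi y_j .
\end{equation}

For $s\ge0$ put $r=1/(1+s^2)$, $\varpi=2\arctan s$ and $y_j=s\sin(s^{2j})$, and define
\[
\Gamma(s)=J(y)-1+L(y)^2\Big(\sum_j\sin^2\varpi y_j+2r|y|^2\Big).
\]
We have $0\le\pi-\varpi=2\arcsin\sqrt r\le\pi\sqrt r$, and so $\sin^2\pi y_j\le2\sin^2\varpi y_j+20ry_j^2$. By (\ref{near}), $\Gamma>0$ everywhere when $a\in A$.

Next, every $x\in\R^\nu$ is a limit point of $y(s)$ as $s\to\infty$. To see this, fix $\varepsilon>0$ and let $I_0=[s_0,s_0+1]$ with $s_0$ large. Suppose that $I_{j-1}\subset I_0$ is an interval of length at least $c_{j-1}s_0^{-2(j-1)}$, with $c_{j-1}>0$ independent of $s_0$. On $I_{j-1}$ the phase $s^{2j}$ increases by at least $c_{j-1}s_0>2\pi$, so $y_j$ takes the value $x_j$ there. Since $dy_j/ds=O(s_0^{2j})$ on $I_0$, we have $|y_j-x_j|<\varepsilon$ on a subinterval $I_j\subset I_{j-1}$ of length at least $c_js_0^{-2j}$. On $I_\nu$ all $\nu$ inequalities hold.

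If $a\notin A$, take for $x$ an integer point with $J(x)\le1/4$. Then $\liminf_{s\to\infty}\Gamma(s)\le-3/4$, so $1+s^2\Gamma$ has a zero.

The functions $r$, $\varpi$, $\cos s^{2j}$, $\sin s^{2j}$, $\cos\varpi y_j$ and $\sin\varpi y_j$ are bounded and have rational values at $s=0$. Their derivatives are polynomials in $s$ and in the functions themselves. Let $z$ consist of these functions and of
\[
w=\frac1{1+s^2\Gamma},\qquad\mbox{for which}\qquad \frac{dw}{ds}=-w^2\,\frac{d(s^2\Gamma)}{ds},\quad w(0)=1 .
\]
If $a\in A$, then $0<w\le1$. Otherwise $w$ blows up. This proves Lemma~\ref{test}.

\medskip

In the three constructions that follow, $x_1$ and $a$ are coordinates with $\dot x_1=\dot a=0$, and we substitute $x_1^2$ for $e$ in $F$ and in $D$. The vector field $P$ is then independent of $\sigma$. The statement enters only through a summand $(x_1^2-e)^2$ of $g$, so the dimension given by Theorem~\ref{real} is fixed. If $F$ has degree at most $\kappa$ in $s$, we use the polynomial
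\[
F^\sharp(v,z)=(1-v)^\kappa\,F\big(v/(1-v),x_1^2,a,z\big).
\]

\subsection{Li--Yorke chaos}

Let $\sigma$ be a $\Sigma^1_1$--statement. For a finite sequence $b=\langle b_1,\dots,b_n\rangle$ of non-negative integers, consider the irrationals in $(0,1)$ whose continued fraction begins with $b_1+1,\dots,b_n+1$. They are the irrationals of an open rational interval $I_b$. Let $A$ be $[0,1]$ with all those $I_b$ removed for which ${\rm Pred}(b)$ fails. Then $A$ is effectively closed, and
\begin{equation}\label{irr}
\sigma\mbox{ is true}\iff A\mbox{ contains an irrational number}.
\end{equation}
Let $e$ be a code of $A$, and let $\kappa$ exceed the degree of $F$ in $s$. Append to (\ref{ivp}) three complex variables, each with initial value $1$:
\[
\frac{d\eta_1}{ds}=i\eta_1,\qquad \frac{d\eta_2}{ds}=ia\eta_2,\qquad \frac{dR}{ds}=is^\kappa\Delta R,
\]
where
\[
\Delta=|\eta_1-1|^2+\Big|\eta_2-\frac{3+4i}5\Big|^2 .
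\]
They have modulus one, so Lemma~\ref{test} remains valid. We keep the names $F,z,z_0$ for the enlarged system.

If $a$ is irrational, then $(\eta_1,\eta_2)$ winds densely on the two-torus, and $\liminf\Delta=0<\limsup\Delta$ as $s\to\infty$. If $a$ is rational, then $\Delta$ is periodic. It also never vanishes: $\eta_1=1$ makes $\eta_2$ a root of unity, whereas $(3+4i)/5$ is not an algebraic integer. So in this case $\inf\Delta>0$.

Take real coordinates $(x_1,a,\rho,\zeta)$, and put $v=\rho^2$, $u=1-v$ and $z=z_0+v\zeta$. Let $g=(x_1^2-e)^2$, and let $P$ be the field
\begin{equation}\label{PA}
\dot\rho=\rho\,u^{\kappa+2},\qquad \dot\zeta=2F^\sharp(v,z)-2u^{\kappa+2}\zeta .
\end{equation}
Then $\dot z=2vF^\sharp(v,z)$. For $0<v<1$, the quantity $s=v/u$ satisfies $\dot s=2vu^\kappa$, and so $dz/ds=F$. We can now list all bounded orbits in $\{g=0\}$.
\begin{itemize}
\item[(i)] If $|\rho|>1$, then $\rho$ is unbounded in one time direction. There are no bounded orbits.
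\item[(ii)] If $\rho=0$, then $\dot\zeta=2F^\sharp(0,z_0)-2\zeta$. For given $(x_1,a)$, the only bounded orbit is an equilibrium.
\item[(iii)] If $|\rho|=1$, then $\dot R=2i\Delta R$ and all other components of $z$ are constant, by the choice of $\kappa$. Every orbit is an equilibrium or is periodic.
\item[(iv)] If $0<|\rho|<1$, then $s$ increases from $0$ to $\infty$. Boundedness of $\zeta$ forces $z\to z_0$ as $s\to0$, so $z(s)$ is the solution of (\ref{ivp}), and $a\in A$. Conversely, for $a\in A$ that solution gives a bounded $\zeta=(z-z_0)/v$, which tends to $F^\sharp(0,z_0)$ as $s\to0$.
\end{itemize}
Thus, for given $(x_1,a)$, there are exactly two bounded orbits of type (iv) if $a\in A$, one for each sign of $\rho$. There are none if $a\notin A$. In backward time both converge to the equilibrium in (ii).

Let $O$ be one of these orbits, and let $\Omega$ be its set of forward limit points. Then $\Omega$ lies in $\{|\rho|=1,\ |R|=1\}$, where the equilibria are the zeros of $\Delta$. The values of $\Delta$ on $\Omega$ are the limit points of $\Delta(s)$ as $s\to\infty$. So $\Omega$ contains no equilibrium when $a$ is rational. It contains both an equilibrium and a non-equilibrium when $a$ is irrational. None of this is affected by replacing $P$ with $\lambda P$.

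{\it Suppose that $\sigma$ is true.} Choose an irrational $a\in A$. In $\Omega$ choose an equilibrium $x^0$ and a non-equilibrium $x^*$. There is $\tau_0>0$ such that $\phi_\tau x^*\ne x^*$ for $0<\tau<\tau_0$. Let $x\in O$ and $0<\tau<\tau_0$. The distance between $\phi_tx$ and $\phi_t\phi_\tau x$ tends to zero along times at which $\phi_tx\to x^0$. It tends to $|\phi_\tau x^*-x^*|>0$ along times at which $\phi_tx\to x^*$. Hence an arc of $O$ of duration less than $\tau_0$ is an uncountable scrambled subset of the compact invariant set $\overline O\subset\Lambda$.

{\it Suppose that $\sigma$ is false.} Let $S\subset\Lambda$ be an uncountable set, scrambled for $\phi_t$ or for $\phi_{-t}$. The constants of motion $x_1$ and $a$ are constant on $S$. Two points that are each stationary or periodic never form a Li--Yorke pair. So $S$ has uncountably many points on a single orbit $O$ of type (iv), and $a$ is rational by (\ref{irr}).

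All points of $O$ have the same backward limit, so $S$ is not scrambled for $\phi_{-t}$. The compact set $\Omega$ contains no equilibrium, so there is $\tau_0>0$ such that $\phi_\tau$ has no fixed point in $\Omega$ for $0<\tau<\tau_0$. The uncountable set $S\cap O$ contains two points $x$ and $\phi_\tau x$ with $\tau$ in this range. If they were proximal, $\phi_\tau$ would have a fixed point in $\Omega$. So $S$ is not scrambled for $\phi_t$ either, a contradiction.

By (R1), part (a) of Theorem~\ref{main} follows.

\subsection{Positive entropy}

We first fix a polynomial vector field $Y$ on $\T^3$, with angles $\chi=(\chi_0,\chi_1,\chi_2)$ and $\dot\chi_0=1$, whose return map to $\{\chi_0=0\}$ contains a full two-shift. Such a field exists for the following reason. Smale's horseshoe is realized by a diffeomorphism of $\T^2$ isotopic to the identity, hence by the return map of a smooth field of this form. It persists under $C^1$-small perturbations~\cite{kh}, and polynomial fields are $C^1$-dense. The strict Conley--Moser conditions~\cite{moser}, which guarantee the horseshoe, can be checked by a finite computation, so a suitable $Y$ can be found together with a proof. Its entropy $h(Y)$ is positive.

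Let $\sigma$ be the statement $\exists k\,\forall n\,{\rm Pred}(k,n)$. The set $A=\{k\in\N:\forall n\,{\rm Pred}(k,n)\}$ is effectively closed, and it is non-empty iff $\sigma$ is true. Let $e$ be a code of $A$. Take $F$ as in Lemma~\ref{test}, of degree at most $\kappa$ in $s$, and put $b=2\kappa+5$.

Entropy depends only on recurrent motion, so the test (\ref{ivp}) must now be repeated indefinitely. We let an irrational flow drive it, slowed down near two rest points. Such time changes can destroy entropy~\cite{ohno}; here the large dimension $b$ prevents this.

Take angles $\varphi\in\T^b$ and $\chi\in\T^3$, and real coordinates $(x_1,a,\eta,\zeta)$ with $\dot\eta=0$. Put
\[
\alpha=(1,\eta,\dots,\eta^{b-1}),\qquad v=\frac1b\sum_j\sin^2\frac{\varphi_j}2,\qquad u=1-v,\qquad \mu=vu^{\kappa+2},
\]
and again $z=z_0+v\zeta$. Let $g=(x_1^2-e)^2+(\eta^b-2)^2$, and let $P$ be the field
\[
\dot\varphi=\mu\,\alpha,\qquad \dot\chi=\mu\,Y(\chi),\qquad
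\dot\zeta=(\alpha\cdot\nabla v)\,\big(F^\sharp(v,z)-u^{\kappa+2}\zeta\big).
\]
The function $\mu$ vanishes only at the two {\em rest points} $\varphi=(0,\dots,0)$ and $\varphi=(\pi,\dots,\pi)$. There $\nabla v=0$ as well, so all points above them are equilibria. Elsewhere, with $s=v/u$, direct differentiation gives
\begin{equation}\label{chain}
\dot z=F(s,x_1^2,a,z)\,\dot s .
\end{equation}
On $\{g=0\}$ the components of $\alpha$ are rationally independent, since $\eta^b-2$ is irreducible. So every half-line of direction $\pm\alpha$ is dense in $\T^b$. Also, a line of this direction meets a rest point at most once, because $\eta$ is irrational.

{\it Suppose that $\Lambda$ contains a non-stationary orbit.} Its angle $\varphi$ traverses a maximal segment of a line free of rest points. This segment contains a half-line, so $s$ takes all values in $(0,\infty)$. By (\ref{chain}) and uniqueness, $z(t)=Z(s(t))$ for one maximal solution $Z$ of $dZ/ds=F$, as long as $s(t)$ stays in the domain of $Z$. Since $z(t)$ is bounded, $s(t)$ cannot reach an endpoint of that domain in $(0,\infty)$. So $Z$ is defined on all of $(0,\infty)$. Since $\zeta$ is bounded, $Z(s)\to z_0$ as $s\to0$. By Lemma~\ref{test}, $a\in A$, and $\sigma$ is true.

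{\it Suppose that $\sigma$ is true.} Fix $a\in A$ and values of $x_1,\eta$ with $g=0$. Let $Z$ be the solution of (\ref{ivp}). Off the rest points, the function $\zeta(\varphi)=(Z(v/u)-z_0)/v$ is bounded. By (\ref{chain}), its graph, with $\chi$ arbitrary, is invariant. On the graph $\lambda$ depends only on $\varphi$ and is bounded away from zero.

The zeros of $\mu$ have orders $2$ and $2\kappa+4$, both less than $b$. So $1/(\lambda\mu)$ is integrable on $\T^b$. By Birkhoff's theorem there is a line $\varphi^0+\tau\alpha$, avoiding the rest points, along which $1/(\lambda\mu)$ has a finite mean.

Consider the orbits of $\lambda P$ that start on the graph at $\varphi^0$, with all possible $\chi$. They share the functions $\varphi(t)=\varphi^0+\tau(t)\alpha$ and $\zeta(t)$, and $\chi$ follows the flow of $Y$ for the time $\tau(t)$. Since $dt/d\tau=1/(\lambda\mu)$, there is a constant $C$ such that $t\le C\tau(t)$ for large $t$. Therefore, for large $\tau$, every $(\tau,\varepsilon)$-separated set of $Y$ yields a $(C\tau,\varepsilon)$-separated set of $\phi_t$ of the same size. The closure of the union of these orbits is a compact invariant subset of $\Lambda$, and its entropy is at least $h(Y)/C>0$.

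By (R2) and (R4), part (b) follows.

\subsection{Smale horseshoes}

Given a $\Sigma_1$--statement $\sigma$, compute $e$ such that $W_e\neq\emptyset$ iff $\sigma$ is true. Equivalently, $D(e,n)=0$ is solvable in $\Z^\nu$ iff $\sigma$ is true. Take angles $\chi\in\T^3$ and $\psi\in\T^\nu$, and real coordinates $x_1$, $a$ and $n,w\in\R^\nu$, with $\dot n=0$. Put
\[
\Delta_j=\cos\psi_j+n_j^2(1-\cos\chi_0),\qquad
g=(x_1^2-e)^2+D(x_1^2,n)^2+\sum_j(w_j\Delta_j-1)^2 .
\]
Let $P$ be the field
\[
\dot\chi=aY(\chi),\qquad\dot\psi=an,\qquad\dot w_j=-w_j^2\dot\Delta_j ,
\]
where $\dot\Delta_j$ is computed from the first two equations.

On a non-stationary orbit in $\Lambda$ we have $a\ne0$, and each $\Delta_j$ keeps a constant sign. Between successive passages through $\chi_0=0$, the angle $\psi_j$ advances by $\pm2\pi n_j$. At these passages $\Delta_j=\cos\psi_j$. So an orbit of the rotation by $2\pi n_j$ lies in an open half-circle, which forces $n_j\in\Z$. As $D(e,n)=0$, the statement $\sigma$ is true.

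Conversely, let $n\in\Z^\nu$ solve the equation, and let $x_1^2=e$. Put $\psi_j=n_j\chi_0$. For integer $n_j$ we have $1-\cos n_j\chi_0\le n_j^2(1-\cos\chi_0)$, so $\Delta_j\ge1$. For each $a>0$, setting $w_j=1/\Delta_j$ therefore gives an invariant three-torus in $\Lambda$, on which $\lambda$ depends only on $\chi_0$. All its points with $\chi_0=0$ return to $\chi_0=0$ after the same time
\[
T(a)=C\,(1+a^2)^{\delta+4}/a,
\]
where $C>0$ does not depend on $a$. The return map is that of $Y$. Since $T(a)$ is continuous and unbounded, we may choose $a$ with $T(a)\in2\pi\N$. By (R3) and (R4), part (c) follows.

Adding inverted oscillators makes the three dimensions equal. All the arguments above take place in ZFC, and each $\H_\sigma$ is the output of a finite computation. The proof of Theorem~\ref{main} is complete.

\subsection{Applications and optimality}

Part (a) applies to the twin prime conjecture, the Collatz conjecture and P $\ne$ NP, none of which is known to be a $\Pi_1$--statement. Part (b) applies to all the $\Pi_1$--statements considered in Ref.~\cite{ccs}, among them the Riemann hypothesis.

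Part (c) also yields the assertion of Ref.~\cite{ccs}, now with a cubic Hamiltonian and for an arbitrary sentence $\psi$ of set theory. Apply it to the $\Sigma_1$--statement ``ZFC proves $\psi$.'' If ZFC is arithmetically sound, then it proves that the resulting system has a horseshoe iff it proves $\psi$. This shows that equivalence of provability is a weak requirement, and it is the reason why Theorem~\ref{main} asserts equivalence of the statements themselves.

It is not even necessary to change the potential with the statement.

\begin{thm}\label{single}
In each of the three cases of Theorem~\ref{main} there are a single cubic Hamiltonian and an algorithm which assigns to $\sigma$ a rational energy, such that the stated conclusion holds for the flow on that energy level.
\end{thm}

To prove this, omit the summand $(x_1^2-e)^2$ from $g$ and apply Theorem~\ref{real}. The resulting potential $V(q)$ does not depend on $\sigma$. Let $\ell(q)$ be the affine function that equals $1/(1+x_1^2)$ on the trapped set. With new position variables $\xi\in\R^2$ and $y,z\in\R$, consider the cubic potential
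\[
V(q)+\tfrac12|\xi|^2+y\,\big(|\xi|^2-\ell(q)\big)+zy^2+\tfrac13z^3 .
\]
As in Step~4, the bounded orbits are exactly those for which $y=z=0$, $q$ is a bounded solution for $V$, $\ddot\xi=-\xi$, and $|\xi|^2=\ell(q)$. Since $\ell(q)$ is a positive constant of motion, $\xi$ moves on a circle with angular velocity $\pm1$. The total energy is $\ell(q)$.

So the trapped set at energy $1/(1+e)$ consists of two copies of the product of a circle with the part $\{x_1^2=e\}$ of the old trapped set. The extra rotation has period $2\pi$, so (R1)--(R4) remain valid. This proves Theorem~\ref{single}.

\medskip

We turn to the question whether Theorem~\ref{main} can be improved. The degree cannot be lowered. For a quadratic potential, the difference of two bounded orbits is a bounded orbit of a linear flow. On its bounded orbits a linear flow preserves a norm, so distinct points are never proximal. The classes of statements in (a) and (b) cannot be enlarged either.

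\begin{thm}\label{upper}
For polynomial vector fields with rational coefficients, having positive entropy is a $\Sigma_2$ property and being Li--Yorke chaotic is a $\Sigma^1_1$ property. Hence, for cubic Hamiltonians with $N$ degrees of freedom, the first is $\Sigma_2$--complete and the second is $\Sigma^1_1$--complete.
\end{thm}

For $R\in\N$, let $K_R$ be the set of points whose entire orbit lies in the closed ball of radius $R$. Every compact invariant set lies in some $K_R$. After cutting off the field outside a larger ball, its flow is computable. So $K_R$ is compact and effectively closed, and the time-one map is computable on it, uniformly in the data.

The bound for entropy is in the spirit of Ref.~\cite{ghrs}. Entropy is positive iff there are $R$ and $j\ge1$ such that, for every $n\geq1$, the set $K_R$ contains $2^n$ points any two of which are at distance at least $1/j$ at some time in $\{0,\dots,jn\}$. Sufficiency is immediate. For necessity, take a finite open cover of some $K_R$ with entropy $c>0$. By subadditivity, its $n$-step refinement needs at least $\exp(cn)$ members to cover $K_R$, for {\it every} $n$. A Lebesgue number of the cover then provides the separated sets. For given $R,j,n$, the condition says that an effectively closed subset of a cube is non-empty, which is a $\Pi_1$ condition. The whole condition is therefore $\Sigma_2$.

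For Li--Yorke chaos we use a theorem of Geschke, Greb\'ik and Miller~\cite{ggm}: a Li--Yorke chaotic continuous map of a Polish space has a scrambled Cantor set. It shows that chaoticity implies the following condition:
\begin{quote}
there are $R$ and a continuous map $c:\{0,1\}^\N\to K_R$ such that $(c(x),c(y))$ is a Li--Yorke pair for a comeager set of pairs $(x,y)$.
\end{quote}
The converse follows from Mycielski's theorem~\cite{kechris}, by which a comeager subset of the square contains all pairs of distinct points of some Cantor set. Being a code of a continuous map $c$ into $K_R$ is an arithmetical condition. The Li--Yorke condition for the time-one map is arithmetical in $x$, $y$ and the code. The quantifier ``for comeager many'' preserves the class $\Sigma^1_1$~\cite{kechris73}. So the displayed condition is $\Sigma^1_1$, and Theorem~\ref{upper} is proved.

\section{Computational capabilities of cubic potentials}

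It was suggested in Ref.~\cite{ccs} that observing chaos might decide hard or incomputable problems. Our results show what such an observation would have to achieve. A device that decides positivity of the entropy for cubic potentials would decide all $\Sigma_2$--statements, which is more than an oracle for the halting problem can do. A device that decides Li--Yorke chaoticity would decide all of arithmetic, and no Turing jump iterated along a computable ordinal could replace it. By Theorem~\ref{single}, it would be enough to observe one fixed system at different energies.

We do not claim that such a device can be built. The finite-time evolution of our systems is computable from the initial data. The incomputability comes from quantifying over all times and all initial conditions. Moreover, the trapped sets constructed here have measure zero, and the construction relies on exact values of the coefficients. The results thus limit what can be proved or computed about simple mechanical models. They do not contradict the Church--Turing thesis.

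\section{Summary and outlook}

For a particle in a rational cubic potential, in a fixed dimension, Li--Yorke chaoticity of the bounded motion expresses exactly the $\Sigma^1_1$--statements, and positive entropy expresses exactly the $\Sigma_2$--statements. The existence of a Smale horseshoe expresses at least all $\Sigma_1$--statements. In each case a single potential suffices.

Several questions remain. Our dimension $N$ is large, and we have not tried to estimate it. Our potentials are unbounded below, as every genuinely cubic potential is, and we do not know whether the results hold for confining polynomial potentials. Finally, our horseshoes are defined by conjugacy to the shift and are not hyperbolic in all directions of the energy surface. The exact complexity of the existence of a horseshoe, with or without hyperbolicity, is not determined here.

\end{document}
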